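\documentclass[a4paper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Regret}}

\title{Dimension-Free Online Optimization of Programmable Quantum Computers to Simulate Time-Varying Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A programmable quantum processor approximates a target channel by means of a program state, and accurate approximations call for large programs. When the target varies adversarially over $T$ steps, matrix exponentiated gradient descent (MEGD) is known to select $n_\pi$-qubit programs with regret $O(\sqrt{n_\pi T})$, provided that the subgradients of the loss are bounded. In this paper, we show that the regret need not depend on the size of the program or of the channel. We introduce layered mirror descent (LMD), and prove that, for every processor, its regret is at most $12\sqrt T$ under the trace distance and at most $14\sqrt{T\ln(eT)}$ under the infidelity, with no assumption on the subgradients. Both rates are optimal in the worst case over processors, and both extend, with matching lower bounds, to reference programs that switch over time. LMD uses the Choi matrices of past targets. We show that deterministic policies that keep only loss values and subgradients, including MEGD, can be forced to have regret $\Omega(\sqrt{n_\pi T})$.
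\end{abstract}

\section{Introduction}

One way to program a quantum computer is to fix its hardware and to encode the desired operation in a quantum state. No finite program register implements all operations exactly \cite{NC97}. Even at a fixed accuracy, a processor that approximates all $n$-qubit unitaries needs a number of program qubits $n_\pi$ that is exponential in $n$ \cite{KPP19}. It is therefore important to know how the difficulty of choosing a program grows with $n_\pi$.

Reference \cite{Banchi20} showed that finding the best program for a fixed channel is a convex problem. Reference \cite{Chittoor22} let an adversary change the channel at each of $T$ steps, and measured the error by the trace distance or the infidelity between Choi matrices. It proved that matrix exponentiated gradient descent (MEGD) \cite{Tsuda05} has regret at most $L_*\sqrt{2\ln(2)n_\pi T}$ when all subgradients have spectral norm at most $L_*$. For the infidelity, the subgradients are in general unbounded.

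Related work considers losses that depend on a state or channel through one expectation value per step. For $n$-qubit states the regret is of order $\sqrt{nT}$ \cite{Aaronson18}, with extensions to changing states \cite{Chen24}, to convex sets of positive matrices \cite{Bansal24}, and to classes of channels \cite{Raza24}. For measurements of rank $r$, reference \cite{BansalLiu26} obtained the tight rate $\sqrt{T\ln(1+r)}$, improving on \cite{ChenWang20}. All these bounds grow with a dimension, a rank or a circuit size. To our knowledge, no bound free of such parameters was known for the problem of \cite{Chittoor22}.

In this paper, we determine the optimal dimension-free regret for both losses. We allow the reference program to be piecewise constant with $S$ pieces, so that $S=1$ is the criterion of \cite{Chittoor22}. The results are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
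Loss & Upper bound, every processor & Lower bound, some processor\\
\hline
Trace distance & $12\sqrt{ST}$ & $\frac14\sqrt{ST}$\\
Infidelity & $14\sqrt{ST\ln(eT/S)}$ & $2^{-10}\sqrt{ST\ln(eT/S)}$\\
\hline
\end{tabular}
\end{center}
The logarithm in the second row is a quantum effect: for $S=1$, it disappears if all Choi matrices commute. We also prove that the factor $\sqrt{n_\pi}$ of \cite{Chittoor22} cannot be removed by any deterministic policy that only uses loss values and subgradients.

The upper bounds are attained by layered mirror descent (LMD), which splits the simulated Choi matrix into layers, one for each scale of eigenvalues. Its update is standard mirror descent \cite{Orabona19}, with a Schatten-type regularizer as in \cite{Kakade12,BansalLiu26}, or with a shifted entropy similar to that of \cite{Ghai20}. The layers are inspired by the level-set embedding of $\ell_1$ into a squared Hilbert distance \cite{DezaLaurent}, and by Connes' use of spectral level sets for operators \cite{Connes76}. The new ingredient is a way to truncate the subgradient differently in each layer, at a small cost against every reference program, whether or not it commutes with the target.

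\noindent\textbf{Notations and Definitions:} We write $[K]=\{1,\dots,K\}$. The trace and Frobenius norms are $\|\cdot\|_{\mathrm{tr}}$ and $\|\cdot\|_2$, and $\preceq$ is the positive semidefinite (PSD) order. For a Hermitian matrix $A$, the projector onto the eigenvectors with eigenvalue larger than $c$ is $\mathbf 1[A>c]$. The set of density matrices on a space $\mathcal H$ is $\mathcal D(\mathcal H)$.

\section{Problem Formulation}

This section collects the standard facts that we need, and then states the problem.

\subsection{Preliminaries}

For density matrices $\rho$ and $\sigma$, we have
\begin{equation}\label{eq:helstrom}
\tfrac12\|\rho-\sigma\|_{\mathrm{tr}}=\max_{0\preceq M\preceq I}\tr(M(\rho-\sigma)),
\end{equation}
and the maximum is attained at $M=\mathbf 1[\rho-\sigma>0]$. The fidelity is $f(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_{\mathrm{tr}}$, and $f^2$ is concave in each argument \cite{Jozsa94}. By \cite{FuchsCaves95}, there is an orthonormal basis $\{\ket{e_i}\}$ such that
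\begin{equation}\label{eq:FC}
f(\rho,\sigma)=\sum_i\sqrt{a_ib_i},\qquad a_i=\bra{e_i}\rho\ket{e_i},\quad b_i=\bra{e_i}\sigma\ket{e_i}.
\end{equation}
We also use the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ for Hermitian matrices \cite{Bhatia}, and the Khintchine inequality $\Ex|\xi_1+\dots+\xi_\tau|\ge\sqrt{\tau/2}$ for independent uniform signs \cite{Szarek76}.

The Choi matrix of an $n$-qubit channel $\mathcal E$ is the density matrix $C_{\mathcal E}=(I\otimes\mathcal E)(\ket{\Phi^+}\bra{\Phi^+})$ of dimension $d=4^n$, where $\ket{\Phi^+}$ is the standard maximally entangled state.

\subsection{Setting}

A processor is a fixed channel $\mathcal Q$ on $n+n_\pi$ qubits. With a program $\pi\in\mathcal D(\mathcal H_\pi)$ on $n_\pi$ qubits, it simulates the channel $\mathcal E_\pi(\cdot)=\tr_\pi\mathcal Q(\,\cdot\otimes\pi)$, where $\tr_\pi$ discards all but $n$ output qubits. The Choi matrix of $\mathcal E_\pi$ is $C_\pi=\Lambda(\pi)$ for a known linear map $\Lambda$. As in \cite{Banchi20,Chittoor22}, the loss $\ell$ is one of
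\begin{equation}
\ell_1(\mathcal E,\pi)=\tfrac12\|C_{\mathcal E}-C_\pi\|_{\mathrm{tr}},\qquad
\ell_F(\mathcal E,\pi)=1-f(C_{\mathcal E},C_\pi)^2 .
\end{equation}
Both are convex in $\pi$ and take values in $[0,1]$.

\subsection{Problem Definition}

At each time $t\in[T]$, the optimizer commits to a program $\pi^t$. The adversary then selects a channel $\mathcal E^t$, and the optimizer pays $\ell(\mathcal E^t,\pi^t)$ and observes $C_{\mathcal E^t}$. The subgradients in \cite{Chittoor22} are computed from this same matrix, but the policies defined there retain only the subgradient. Sec.~\ref{sec:subgrad} shows that this restriction matters.

For $S\in[T]$, we define
\begin{equation}
\Reg_S=\sum_{t=1}^T\ell(\mathcal E^t,\pi^t)-\min_{\pi_*^1,\dots,\pi_*^T}\sum_{t=1}^T\ell(\mathcal E^t,\pi_*^t),
\end{equation}
where the minimum is over sequences of programs that change at most $S-1$ times. The goal is a policy whose regret is bounded in terms of $S$ and $T$ alone.

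\section{Layered Mirror Descent}

In this section, we define LMD and bound its regret. We abbreviate $\rho=C_{\mathcal E^t}$ and $\sigma=C_{\pi^t}$ when the time $t$ is fixed.

\subsection{Layered Mirror Descent (LMD) for Online Channel Simulation}

Let $s_k=2^{-k}$ for $k=0,\dots,2n$. LMD works with tuples $X=(X_0,\dots,X_{2n})$ of $d\times d$ Hermitian matrices, called layers. Products and functions of tuples are taken layer by layer, $I$ also denotes the tuple of identity matrices, and the inner product is
\[
\ip{G}{X}=\sum_k s_k\tr(G_kX_k).
\]
The feasible set is the compact convex set
\begin{equation}
\mathcal X=\Big\{X:\ 0\preceq X_k\preceq I\ \text{for all }k,\quad \sum_k s_kX_k=\Lambda(\pi)\ \text{for some }\pi\in\mathcal D(\mathcal H_\pi)\Big\}.
\end{equation}
Every $X\in\mathcal X$ satisfies $\ip IX=1$. Given a scalar convex function $\psi$, let $\Psi(X)=\ip I{\psi(X)}$. Its gradient is $\psi'(X)$, and its Bregman divergence is
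\[
B(X';X)=\Psi(X')-\Psi(X)-\ip{\psi'(X)}{X'-X}.
\]
With a learning rate $\eta>0$ and a direction $G^t$, the update is
\begin{equation}\label{eq:update}
X^{t+1}=\argmin_{X\in\mathcal X}\ \big\{B(X;X^t)-\eta\ip{G^t}{X}\big\}.
\end{equation}
This is a convex program in the pair $(X,\pi)$, and its solution also provides $\pi^{t+1}$. It remains to specify $\psi$ and $G^t$. A subgradient method would use the same matrix in all layers of $G^t$. Instead, LMD removes from layer $k$ directions in which the target is much smaller than $s_k$.

\emph{Trace distance.} Let $\eta\le1/3$, $\psi(x)=\frac34|x|^{4/3}$ and $J=\lceil\log_2(1/\eta)\rceil$. Set $\Pi=\mathbf 1[\rho-\sigma>0]$ and $A=\Pi\rho\Pi$. For $j=0,\dots,J$, define the tuple of projectors
\[
H^{(j)}_k=\mathbf 1[A>2^{-j}s_k]\preceq\Pi .
\]
The direction is
\begin{equation}\label{eq:G1}
G^t=H^{(j_t)},\qquad j_t\in\argmin_{0\le j\le J}\big\{\ip{H^{(j)}}{X^t}+3\cdot2^{-j}\big\}.
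\end{equation}

\emph{Infidelity.} Let $1/\eta\ge4$ be an integer, $\epsilon=\eta^7$, and $\psi(x)=(x+\epsilon)\ln(1+x/\epsilon)-x$. Take the basis in \eqref{eq:FC}. Let $y_i$ be the smallest element of the grid $\{\eta,2\eta,\dots,1/\eta\}$ that is at least $\sqrt{a_i/b_i}$. If there is no such element, or if $b_i=0$, let $y_i=1/\eta$. Set
\[
Y=\sum_iy_i\ket{e_i}\bra{e_i},\qquad \alpha=\tr(Y^{-1}\rho).
\]
The matrix $Y$ is a rounded optimizer of Alberti's formula $f^2=\inf_{Y\succ0}\tr(Y^{-1}\rho)\tr(Y\sigma)$ \cite{Alberti83}. Let $P_k$ project onto the smallest $Y$-invariant subspace that contains the range of $\mathbf 1[\rho>\eta^2s_k]$. Then $P_k$ commutes with $Y$, and the direction is
\begin{equation}\label{eq:GF}
G^t_k=\alpha YP_k .
\end{equation}

\begin{algorithm}[htbp]
\caption{Layered mirror descent (LMD) for online channel simulation}
\begin{algorithmic}[1]
\State \textbf{Require:} learning rate $\eta$
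\State Set $\pi^1=I/2^{n_\pi}$ and $X^1=(\Lambda(\pi^1),0,\dots,0)$
\For{$t\in[T]$}
\State Load the program $\pi^t$, pay $\ell(\mathcal E^t,\pi^t)$, and observe $C_{\mathcal E^t}$
\State Form $G^t$ by \eqref{eq:G1} or \eqref{eq:GF}
\State Solve \eqref{eq:update} for $X^{t+1}$ and a program $\pi^{t+1}$ with $\Lambda(\pi^{t+1})=\sum_ks_kX_k^{t+1}$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Regret Analysis}

We first represent a reference program $\pi^*$ by a point of $\mathcal X$. Write $C_{\pi^*}=\sum_{l=1}^d\lambda_l\ket{v_l}\bra{v_l}$ with orthonormal $\ket{v_l}$, and let $k(l)$ be the largest $k\le2n$ such that $\lambda_l\le s_k$. Define $X^*\in\mathcal X$ by
\[
X_k^*=\sum_{l:\,k(l)=k}\frac{\lambda_l}{s_k}\ket{v_l}\bra{v_l}.
\]
Since $s_{k(l)}\le2\lambda_l+1/d$, we have, for every tuple $G$,
\begin{equation}\label{eq:layering}
\sum_l s_{k(l)}\le3,\qquad \ip G{X^*}=\sum_l\lambda_l\bra{v_l}G_{k(l)}\ket{v_l}.
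\end{equation}

Next, we recall the basic mirror descent inequality \cite{Orabona19}. Let $\psi^*$ be the convex conjugate of $\psi$, let $\Psi^*(Z)=\ip I{\psi^*(Z)}$, and let $Z^t=\psi'(X^t)$. For both choices of $\psi$, the layers of $Z^t$ are PSD. Define
\begin{equation}\label{eq:delta}
\delta^t=\Psi^*(Z^t+\eta G^t)-\Psi^*(Z^t)-\eta\ip{G^t}{X^t}.
\end{equation}

\begin{lemma}\label{lem:omd}
If $\Psi(X^*)+\Psi^*(Z^t)\le\Delta$ for all $t$, then, for every interval $\mathcal I\subseteq[T]$,
\[
\sum_{t\in\mathcal I}\ip{G^t}{X^*-X^t}\le\frac{\Delta}{\eta}+\frac1\eta\sum_{t\in\mathcal I}\delta^t .
\]
\end{lemma}

\begin{proof}
The optimality condition for \eqref{eq:update} gives
\[
\eta\ip{G^t}{X^*-X^{t+1}}\le B(X^*;X^t)-B(X^*;X^{t+1})-B(X^{t+1};X^t).
\]
We have $B(X;X^t)=\Psi(X)+\Psi^*(Z^t)-\ip{Z^t}X$. The Fenchel--Young inequality $\ip Z X\le\Psi(X)+\Psi^*(Z)$ then gives
\[
\eta\ip{G^t}{X^{t+1}-X^t}-B(X^{t+1};X^t)\le\delta^t .
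\]
Add the two inequalities and sum over $\mathcal I$. The divergences telescope, and $0\le B(X^*;X^t)\le\Delta$ because $\ip{Z^t}{X^*}\ge0$.
\end{proof}

\begin{proposition}\label{prop:trace}
For every processor, every sequence of channels, every interval $\mathcal I\subseteq[T]$ and every program $\pi^*$, LMD with \eqref{eq:G1} satisfies
\begin{equation}\label{eq:int1}
\sum_{t\in\mathcal I}\big(\ell_1(\mathcal E^t,\pi^t)-\ell_1(\mathcal E^t,\pi^*)\big)\le\frac1\eta+32\eta|\mathcal I| .
\end{equation}
With $\eta=\sqrt{S/(32T)}$, we have $\Reg_S\le12\sqrt{ST}$.
\end{proposition}

\begin{proof}
Fix $t$, and write $j=j_t$, $G=G^t$, $X=X^t$ and $Z=Z^t$.

\emph{Step 1: the cost of truncation.} We claim that
\begin{equation}\label{eq:trunc1}
\ell_1(\mathcal E^t,\pi^*)\ge\tr(\Pi\rho)-\ip G{X^*}-3\cdot2^{-j}.
\end{equation}
Let $\mathcal L_k$ be the range of the projector $\Pi-G_k$. These spaces are nested, $\mathcal L_{2n}\subseteq\dots\subseteq\mathcal L_0$, and every unit vector $\ket u\in\mathcal L_k$ satisfies $\bra u\rho\ket u=\bra uA\ket u\le2^{-j}s_k$.

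Apply the Gram--Schmidt procedure to the vectors $\ket{z_l}=(\Pi-G_{k(l)})\ket{v_l}$ in order of non-increasing $k(l)$. By nesting, the unit vector produced from $\ket{z_l}$, if any, lies in $\mathcal L_{k(l)}$. Hence, by \eqref{eq:layering}, the projector $\Gamma$ onto the span of all the $\ket{z_l}$ satisfies
\[
\tr(\Gamma\rho)\le2^{-j}\sum_ls_{k(l)}\le3\cdot2^{-j}.
\]
The matrix $M=\Pi-\Gamma$ is a projector with $M\Pi=M$ and $M\ket{z_l}=0$. Thus $M\ket{v_l}=MG_{k(l)}\ket{v_l}$, and
\[
\tr(MC_{\pi^*})=\sum_l\lambda_l\|M\ket{v_l}\|^2\le\sum_l\lambda_l\|G_{k(l)}\ket{v_l}\|^2=\ip G{X^*}.
\]
Using this $M$ in \eqref{eq:helstrom} proves \eqref{eq:trunc1}.

The optimizer's own loss is $\tr(\Pi\rho)-\tr(\Pi\sigma)$. Since $H_k^{(J)}\preceq\Pi$, the choice \eqref{eq:G1} gives
\[
\tr(\Pi\sigma)\ge\ip{H^{(J)}}X\ge\ip GX+3\cdot2^{-j}-3\cdot2^{-J}.
\]
Together with \eqref{eq:trunc1} and $2^{-J}\le\eta$, this yields
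\begin{equation}\label{eq:lin1}
\ell_1(\mathcal E^t,\pi^t)-\ell_1(\mathcal E^t,\pi^*)\le\ip G{X^*-X}+3\eta .
\end{equation}

\emph{Step 2: the size of $G$.} Write $G=\sum_{i=0}^jD^{(i)}$, where $D^{(0)}=H^{(0)}$ and $D^{(i)}=H^{(i)}-H^{(i-1)}$. All these are tuples of projectors, and $\ip{D^{(0)}}X\le1$. For $1\le i\le j$, comparing the indices $j$ and $i-1$ in \eqref{eq:G1} gives
\[
\ip{D^{(i)}}X\le\ip{H^{(j)}-H^{(i-1)}}X\le6\cdot2^{-i}.
\]
An eigenvalue $a$ of $A$ contributes $\sum_{k:s_k<a}s_k\le2a$ to $\ip{D^{(0)}}I$. For $i\ge1$, it contributes to $D_k^{(i)}$ only if $2^{-i}s_k<a\le2^{1-i}s_k$. This holds for at most one $k$, and then $s_k<2^ia$. Since $\tr A\le1$, we obtain
\[
\ip{D^{(0)}}I\le2,\qquad\ip{D^{(i)}}I\le2^i,\qquad\ip GI\le2^{J+1}\le4/\eta .
\]
H\"older's inequality, applied in the eigenbases of the layers $X_k$, gives $\ip D{X^{2/3}}\le\ip DX^{2/3}\ip DI^{1/3}$ for any tuple $D$ of PSD matrices. Therefore,
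\begin{equation}\label{eq:local}
\ip G{X^{2/3}}\le2^{1/3}+6^{2/3}\sum_{i\ge1}2^{-i/3}<14 .
\end{equation}

\emph{Step 3: mirror descent.} Here $\psi^*(z)=z^4/4$ and $Z=X^{1/3}$. Expanding \eqref{eq:delta} and using $G^2=G$ gives
\[
\delta^t=\eta^2\ip G{Z^2}+\frac{\eta^2}2\sum_ks_k\tr(Z_kG_kZ_kG_k)+\eta^3\ip GZ+\frac{\eta^4}4\ip GI .
\]
We have $\tr(Z_kG_kZ_kG_k)\le\tr(G_kZ_k^2)$ and $2\eta^3Z_k\preceq\eta^2Z_k^2+\eta^4I$. By Step 2,
\[
\delta^t\le2\eta^2\ip G{X^{2/3}}+\tfrac34\eta^4\ip GI\le28\eta^2+3\eta^3\le29\eta^2 .
\]
All layers have eigenvalues in $[0,1]$, so $\Psi(X^*)\le3/4$ and $\Psi^*(Z)=\frac14\ip I{X^{4/3}}\le1/4$. Lemma~\ref{lem:omd} with $\Delta=1$, combined with \eqref{eq:lin1}, proves \eqref{eq:int1}. Summing over the pieces of the reference sequence gives $\Reg_S\le S/\eta+32\eta T=2\sqrt{32ST}\le12\sqrt{ST}$.
\end{proof}

\begin{proposition}\label{prop:fid}
For every processor, every sequence of channels, every interval $\mathcal I\subseteq[T]$ and every program $\pi^*$, LMD with \eqref{eq:GF} satisfies
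\begin{equation}\label{eq:intF}
\sum_{t\in\mathcal I}\big(\ell_F(\mathcal E^t,\pi^t)-\ell_F(\mathcal E^t,\pi^*)\big)\le\frac{8\ln(1/\eta)}\eta+9\eta|\mathcal I| .
\end{equation}
With $\tau=T/S$ and $1/\eta=\max\{4,\lceil\sqrt{\tau/\ln(e\tau)}\rceil\}$, we have $\Reg_S\le14\sqrt{ST\ln(eT/S)}$.
\end{proposition}

\begin{proof}
Fix $t$, and write $G=G^t$, $X=X^t$, $f=f(\rho,\sigma)$ and $f_*=f(\rho,C_{\pi^*})$. By the definition of $y_i$,
\[
y_i\sqrt{b_i}\le\sqrt{a_i}+\eta\sqrt{b_i},\qquad a_i/y_i\le\sqrt{a_ib_i}+\eta a_i .
\]
Together with \eqref{eq:FC}, these inequalities imply
\begin{equation}\label{eq:Y}
\alpha\le f+\eta,\qquad\tr(Y\sigma)\le f+\eta,\qquad\tr(Y^2\sigma)\le(1+\eta)^2 .
\end{equation}

\emph{Step 1: the cost of truncation.} Write $\sqrt{C_{\pi^*}}=V+V'$, where
\[
V=\sum_l\sqrt{\lambda_l}\,P_{k(l)}\ket{v_l}\bra{v_l},\qquad V'=\sum_l\sqrt{\lambda_l}\,(I-P_{k(l)})\ket{v_l}\bra{v_l}.
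\]
By the Cauchy--Schwarz inequality for Schatten norms and \eqref{eq:layering},
\[
\|\sqrt\rho\,V\|_{\mathrm{tr}}^2\le\|\sqrt\rho\,Y^{-1/2}\|_2^2\,\|Y^{1/2}V\|_2^2=\alpha\sum_l\lambda_l\bra{v_l}YP_{k(l)}\ket{v_l}=\ip G{X^*}.
\]
The range of $I-P_k$ is orthogonal to all eigenvectors of $\rho$ with eigenvalue larger than $\eta^2s_k$. The triangle inequality and \eqref{eq:layering} thus give
\[
\|\sqrt\rho\,V'\|_{\mathrm{tr}}\le\eta\sum_l\sqrt{\lambda_ls_{k(l)}}\le\sqrt3\,\eta .
\]
Hence $f_*\le\ip G{X^*}^{1/2}+\sqrt3\eta$. Since $f_*\le1$, it follows that $f_*^2\le\ip G{X^*}+2\sqrt3\eta$. On the other hand, $G_k\preceq\alpha Y$ and \eqref{eq:Y} give $\ip GX\le(f+\eta)^2\le f^2+2\eta+\eta^2$. As $\eta\le1/4$, we conclude that
\begin{equation}\label{eq:linF}
\ell_F(\mathcal E^t,\pi^t)-\ell_F(\mathcal E^t,\pi^*)=f_*^2-f^2\le\ip G{X^*-X}+5.75\,\eta .
\end{equation}

\emph{Step 2: the size of $G$.} Since $P_k$ commutes with $Y$, we have $G_k^2\preceq\alpha^2Y^2$, so that $\ip{G^2}X\le(1+\eta)^4$ by \eqref{eq:Y}. The matrix $Y$ has at most $\eta^{-2}$ distinct eigenvalues. Therefore, $\tr P_k$ is at most $\eta^{-2}$ times the number of eigenvalues of $\rho$ larger than $\eta^2s_k$. Summing over the eigenvalues $a$ of $\rho$,
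\[
\sum_ks_k\tr P_k\le\eta^{-2}\sum_a\ \sum_{k:\,s_k<a/\eta^2}s_k\le2\eta^{-4}.
\]
Since $Y\preceq I/\eta$ and $\epsilon=\eta^7$, we obtain
\begin{equation}\label{eq:localF}
\ip{G^2}{X+\epsilon I}\le(1+\eta)^4+2\eta(1+\eta)^2\le3.25 .
\end{equation}

\emph{Step 3: mirror descent.} Here $\psi^*(z)=\epsilon(e^z-1-z)$ and $\epsilon e^{Z^t}=X+\epsilon I$. Moreover, $0\preceq\eta G_k\preceq\frac54I$, and $e^x\le1+x+x^2$ on $[0,\frac54]$. The Golden--Thompson inequality and \eqref{eq:localF} give
\[
\delta^t\le\ip{X+\epsilon I}{e^{\eta G}-I-\eta G}\le\eta^2\ip{G^2}{X+\epsilon I}\le3.25\,\eta^2 .
\]
For $x\in[0,1]$, we have $\psi(x)\le x\ln(1+1/\epsilon)$ and $\psi^*(\psi'(x))\le x$. We may therefore take $\Delta=1+\ln(1+\eta^{-7})\le8\ln(1/\eta)$ in Lemma~\ref{lem:omd}. Combined with \eqref{eq:linF}, this proves \eqref{eq:intF}.

Finally, let $x=\sqrt{\tau/\ln(e\tau)}$, so that $T=x\sqrt{ST\ln(e\tau)}$. If $x\le14$, the claim follows from $\Reg_S\le T$. Otherwise, $x\le1/\eta\le\frac{15}{14}x\le\sqrt\tau$. Summing \eqref{eq:intF} over the pieces then gives
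\[
\Reg_S\le\big(\tfrac{30}7+9\big)Sx\ln(e\tau)\le14\sqrt{ST\ln(e\tau)} .\qedhere
\]
\end{proof}

We have not optimized the constants, and for small programs the bound of \cite{Chittoor22} is numerically smaller. Averaging the programs of LMD and MEGD with exponential weights attains the smaller of their total losses, up to an additive term $\sqrt{T\ln(2)/2}$ \cite[Theorem 2.2]{CBL}. Note also that LMD solves a convex program at each step, whereas MEGD has a closed-form update.

\section{Lower Bounds}

In this section, we show that both rates are optimal in the worst case over processors, and that subgradients alone do not suffice to attain the first. Propositions~\ref{prop:lb1} and~\ref{prop:lbF} use random sequences of channels that do not depend on the policy. By averaging, for every policy, possibly randomized, some fixed sequence forces the stated expected regret.

\subsection{Generalized Teleportation Processor (GTP)}

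The GTP has $n=1$ and $n_\pi=2$. It simulates every Pauli channel exactly, using the Choi matrix of that channel as the program \cite{Banchi20}. The next bound is the standard coin-tossing argument \cite{CBL}.

\begin{proposition}\label{prop:lb1}
For the GTP and either loss, every policy has $\Ex[\Reg_S]\ge\frac14\sqrt{ST}$ on some sequence of dephasing channels.
\end{proposition}

\begin{proof}
Draw independent uniform signs $\xi_t$. Let $\mathcal E^t$ be the identity if $\xi_t=1$, and the phase flip otherwise. Their Choi matrices are the orthogonal Bell states $\ket{\Phi^\pm}$. Both losses are at least $1-\bra{\Phi^{\xi_t}}C_{\pi^t}\ket{\Phi^{\xi_t}}$, whose mean is at least $1/2$.

Split $[T]$ into $S$ intervals of length at least $T/(2S)$. On an interval of length $\tau$, simulating the more frequent channel costs $(\tau-|\sum_t\xi_t|)/2$. By the Khintchine inequality, each interval contributes at least $\sqrt{\tau/8}\ge\frac14\sqrt{T/S}$ to the expected regret.
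\end{proof}

\subsection{Infidelity}\label{sec:lbF}

The remaining constructions use channels that discard their input and prepare a state $\omega$. The Choi matrix of such a channel is $2^{-n}I\otimes\omega$, so both losses can be evaluated directly on the prepared states. We take $n=n_\pi+1$, embed $\mathcal H_\pi$ in the output space, and fix a unit vector $\ket\bot$ orthogonal to it.

\begin{proposition}\label{prop:lbF}
For all $1\le S\le T$, there is a processor with $n,n_\pi\le2+\log_2(T/S)$ for which every policy has
\[
\Ex[\Reg_S]\ge2^{-10}\sqrt{ST\ln(eT/S)}
\]
under the loss $\ell_F$ on some sequence of channels.
\end{proposition}

\begin{proof}
Let $\tau=\lfloor T/S\rfloor$. If $\tau<2^{17}$, the claim follows from Proposition~\ref{prop:lb1}. Otherwise, let $K\ge1$ be the largest integer with $2^{14}K8^K\le\tau$, and set
\[
N=2^K,\qquad R=2^9N^2,\qquad L=32NR=2^{14}8^K,\qquad\mathcal H_\pi=\mathbb C^N\otimes\mathbb C^R .
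\]
Then $KL\le\tau\le16KL$, $\ln(e\tau)\le16K$, and $n=3K+10\le\log_2\tau$.

The processor prepares $\frac12(\pi+\ket\bot\bra\bot)$. The targets prepare $\frac12(\ket v\bra v+\ket\bot\bra\bot)$ for unit vectors $\ket v\in\mathcal H_\pi$. The loss is then $1-h(\bra v\pi\ket v)$, where $h(z)=\frac14(1+\sqrt z)^2$ is concave and increasing. We describe $K$ stages of $L$ steps each, and show that every stage contributes $\Omega(\sqrt L)$ to the regret against one and the same program.

\emph{The adversary.} Start with the $N$ isometries $W_{0,w}=\ket w\otimes I$ from $\mathbb C^R$ to $\mathcal H_\pi$. Stage $i\in[K]$ begins with $2N_i$ isometries $W_{i-1,w}$ with mutually orthogonal ranges, where $N_i=N/2^i$. At each step $t$ of the stage, draw $w_t\in[N_i]$, $a_t,b_t\in[R]$ and $\xi_t\in\{\pm1\}$ independently and uniformly, and use
\[
\ket{v_t}=\frac1{\sqrt2}\big(W_{i-1,2w_t-1}\ket{a_t}+\xi_tW_{i-1,2w_t}\ket{b_t}\big).
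\]
At the end of the stage, let $M_w=\sum_{t:w_t=w}\xi_t\ket{b_t}\bra{a_t}$, with the sum over the steps of this stage. Choose a real orthogonal matrix $U_w$ such that $\tr(U_w^\dagger M_w)=\|M_w\|_{\mathrm{tr}}$, and merge each pair of isometries into
\[
W_{i,w}=\frac1{\sqrt2}\big(W_{i-1,2w-1}+W_{i-1,2w}U_w\big).
\]
The $W_{i,w}$ are again isometries with mutually orthogonal ranges. The reference program is $\pi^*=W_{K,1}W_{K,1}^\dagger/R$.

\emph{The optimizer.} Fix a stage $i$, and let $D=N_iR$ and $\kappa=1/(2D)$. Given the past, the mean of $\ket{v_t}\bra{v_t}$ is $\kappa$ times a projector. By Jensen's inequality, $\Ex\,h(\bra{v_t}\pi^t\ket{v_t})\le h(\kappa)$.

\emph{The reference program.} Unrolling the later merges gives $W_{K,1}=N_i^{-1/2}\sum_wW_{i,w}O_w$ for some orthogonal matrices $O_w$. Moreover, $W_{i,w}^\dagger\ket{v_t}=0$ for $w\ne w_t$. Hence, whatever happens in later stages,
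\[
\bra{v_t}\pi^*\ket{v_t}=\frac1{4D}\big\|\ket{a_t}+\xi_tU_{w_t}^\dagger\ket{b_t}\big\|^2=\kappa(1+x_t),\qquad x_t=\xi_t\bra{b_t}U_{w_t}\ket{a_t}\in[-1,1].
\]
Let $M=\bigoplus_wM_w$, so that $\sum_tx_t=\|M\|_{\mathrm{tr}}\ge0$. Since $2\sqrt{1+x}\ge2+x-x^2$ for $x\ge-1$,
\begin{equation}\label{eq:stage}
\sum_t\big(h(\kappa(1+x_t))-h(\kappa)\big)\ge\frac{\sqrt\kappa}4\Big(\|M\|_{\mathrm{tr}}-\sum_tx_t^2\Big).
\end{equation}

We now bound the two terms on the right, using $64\le L/D\le32N$. First, $\Ex\tr(M^\dagger M)=L$. In the expansion of $\Ex\tr\big((M^\dagger M)^2\big)$, the terms with four equal time indices contribute $L$. Each ordered pair of distinct times contributes three pairings. Each pairing vanishes unless the two times share $(w,a)$, $(w,b)$ or $(w,a,b)$, respectively, which has probability at most $1/D$. Thus
\[
\Ex\tr\big((M^\dagger M)^2\big)\le L+3L^2/D\le4L^2/D .
\]
H\"older's inequality for the singular values of $M$ gives
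\[
\Ex\|M\|_{\mathrm{tr}}\ge\frac{L^{3/2}}{(4L^2/D)^{1/2}}=\frac12\sqrt{LD}.
\]
Second, the squared entries of all the matrices $U_w$ sum to $D$, and each is at most one. Therefore, $\sum_tx_t^2$ is at most $D$ plus the number of pairs of steps with the same triple $(w,a,b)$. This gives
\[
\Ex\sum_tx_t^2\le D+\frac{L^2}{2DR}\le\Big(\frac18+\frac{(32N)^{3/2}}{2R}\Big)\sqrt{LD}\le\frac14\sqrt{LD},
\]
where the last step uses $N\ge2$. By \eqref{eq:stage}, each stage contributes at least $\sqrt L/(16\sqrt2)$ to the expected regret against $\pi^*$.

\emph{Conclusion.} Run $S$ independent copies of the $K$ stages, each with its own reference program. In the remaining steps, use the target that prepares $\ket\bot$, for which all programs have loss $1/2$. Then
\[
\Ex[\Reg_S]\ge\frac{SK\sqrt L}{16\sqrt2}\ge\frac{S\sqrt{\tau\ln(e\tau)}}{256\sqrt2}\ge2^{-10}\sqrt{ST\ln(eT/S)},
\]
where we used $\tau\ge T/(2S)$ and $2\ln(e\tau)\ge\ln(eT/S)$.
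\end{proof}

The logarithm requires non-commuting Choi matrices. To see this, suppose that all target and simulated Choi matrices are diagonal in one known basis, and identify them with probability vectors. Then $f(p,q)^2=\tr(\phi(p)\phi(q))$, where $\phi(q)$ is the projector onto the unit vector $\sqrt q$. The convex hull of the matrices $\phi(C_\pi)$ has Frobenius diameter at most $\sqrt2$. On this set, online gradient descent for the linear gains $\tr(\phi(C_{\mathcal E^t})\,\cdot\,)$ has regret at most $\sqrt{2T}$ \cite{Orabona19}. If its iterate is $\sum_i\mu_i\phi(C_{\pi_i})$, the program $\sum_i\mu_i\pi_i$ does at least as well, by concavity of $f^2$. Hence $\Reg_1\le\sqrt{2T}$ in the commuting case.

\subsection{Subgradient Feedback}\label{sec:subgrad}

The subgradient of $\ell_1$ used in \cite{Chittoor22} is, up to a constant factor, $\Lambda_*(\mathrm{sign}(C_{\pi^t}-C_{\mathcal E^t}))$, where $\Lambda_*$ is the dual of $\Lambda$ and $\mathrm{sign}(0)=1$. Call a deterministic policy \emph{first-order} if $\pi^t$ is a function of the past values of this subgradient and of the loss. MEGD with any learning rate is first-order, as is every policy of the form considered in \cite{Chittoor22}. The next proof adapts the standard block-majority construction (see, e.g., \cite{BansalLiu26}) so that the feedback hides the targets.

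\begin{proposition}\label{prop:first}
For every $n_\pi\le T$, there is a processor with $n_\pi$ program qubits for which every first-order policy has $\Reg_1\ge\frac1{12}\sqrt{n_\pi T}$ under the loss $\ell_1$ on some sequence of channels.
\end{proposition}

\begin{proof}
Label the computational basis of $\mathcal H_\pi$ by $x\in\{\pm1\}^{n_\pi}$. The processor measures the program in this basis. It outputs the measured state $\ket x$ with probability $1/3$, and $\ket\bot$ with probability $2/3$. Let $q^t(x)=\bra x\pi^t\ket x$.

Split $[T]$ into $n_\pi$ blocks of length at least $T/(2n_\pi)$, and draw independent uniform signs $\xi_t$. For $t$ in block $i$, let $\mathcal A_t=\{x:x_i=\xi_t\}$. Let $x_i^*$ be a majority sign of block $i$.

The target at time $t$ prepares a diagonal state $p^t$ supported on $\mathcal A_t$. We choose it so that $p^t(x)>q^t(x)/3$ for all $x\in\mathcal A_t$, and $p^t(x^*)\ge1/3$ if $x^*\in\mathcal A_t$. Such a state exists, because these lower bounds add up to at most $2/3$.

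The matrix $C_{\pi^t}-C_{\mathcal E^t}$ is diagonal, and it is negative exactly on the outputs in $\mathcal A_t$. Thus the subgradient depends only on $\mathcal A_t$, and the loss equals $1-q^t(\mathcal A_t)/3$. By induction, $q^t$ is a function of $\xi_1,\dots,\xi_{t-1}$ only, and so $\Ex\,q^t(\mathcal A_t)=1/2$.

The program $\ket{x^*}$ has loss $2/3$ if $x^*\in\mathcal A_t$, and loss $1$ otherwise. By the Khintchine inequality,
\[
\Ex[\Reg_1]\ge\frac16\sum_{i=1}^{n_\pi}\Ex\Big|\sum_{t\in\text{block }i}\xi_t\Big|\ge\frac1{12}\sqrt{n_\pi T}.
\]
Some choice of the signs attains this value, and it determines a fixed sequence of channels.
\end{proof}

On this processor with $n_\pi=T$, every first-order policy can be forced to have linear regret, while the regret of LMD is at most $12\sqrt T$ on every sequence.

\end{document}
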